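\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Strong Orientations, Connected Subgraphs, and the Constant $4/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kozma and Moran proved that a graph has at least as many $k$-strong orientations as $2k$-edge-connected spanning subgraphs. We show that for a $2k$-edge-connected graph on $n$ vertices, the subgraphs need only be $\bigl(\frac43k+24\sqrt{k\ln(kn)}\bigr)$-edge-connected. The constant $4/3$ is optimal, and so is the order of the second term when $n$ is polynomial in $k$.

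For minimally $2k$-edge-connected graphs we remove the dependence on $n$ and determine the threshold to second order: it is $\frac43k+\bigl(\frac4{3\sqrt3}+o(1)\bigr)\sqrt{k\ln k}$. For graphs of edge-connectivity at least $64(k+\ln n)$ the threshold is exactly $k+1$. Whether the dependence on $n$ can be removed for all graphs remains open.
\end{abstract}

\section{Introduction}

The connectivity of a graph governs the connectivity of its orientations. Robbins~\cite{robbins} proved that $2$-edge-connected graphs can be oriented strongly, and Nash-Williams~\cite{nw} proved that a graph has a $k$-strong orientation exactly when it is $2k$-edge-connected. Kozma and Moran~\cite{km} used shattering to turn this into a counting statement. Writing $O_k(G)$ for the number of $k$-strong orientations of $G$, and $N_j(G)$ for the number of its $j$-edge-connected spanning subgraphs, they showed that
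\begin{equation}\label{eq:km}
N_{2k}(G)\ \le\ O_k(G)\ \le\ N_k(G).
\end{equation}
As they note, McDiarmid~\cite{mcd} had obtained related inequalities from percolation theory.

Later work has gone in several directions. Bernardi and Fang~\cite{bf} found large families of identities between orientations and subgraphs under reachability constraints. Buci\'c, Janzer and Sudakov~\cite{bjs} applied another inequality of~\cite{km} to orientations with a forbidden subgraph. Karger~\cite{karger} and Aksoy and Horn~\cite{ah} studied the probability that a random orientation is strong, and Borb\'enyi and Csikv\'ari~\cite{bc} compared Eulerian orientations with subgraphs of prescribed degrees. We know of no earlier improvement of the parameter $2k$ in~\eqref{eq:km}.

For graphs that are not $2k$-edge-connected no improvement is possible, since then $O_k(G)=0$. So let $G$ be a $2k$-edge-connected graph on $n$ vertices. We ask for which $j$ the inequality $N_j(G)\le O_k(G)$ holds, and we prove the following statements.
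\begin{enumerate}[(i)]
\item It holds whenever
\[ j\ \ge\ \tfrac43k+24\sqrt{k\ln(kn)}\qquad\text{(Theorem~\ref{thm:main})}. \]
\item If $G$ is minimally $2k$-edge-connected, then regardless of $n$ it holds whenever
\[ j\ \ge\ \tfrac43k+\sqrt{\tfrac{16}{27}\,k\ln(10k)}\qquad\text{(Theorem~\ref{thm:minimal})}. \]
\item If $G$ is $64(k+\ln n)$-edge-connected, it holds for $j=k+1$ (Theorem~\ref{thm:high}).
\item For fixed $\gamma<16/27$ and large $k$, it can fail for $j=\frac43k+\sqrt{\gamma k\ln k}$. It fails for a minimally $2k$-edge-connected graph, and also for a simple graph with $O(k^2)$ vertices (Theorem~\ref{thm:sharp}).
\end{enumerate}
Thus $4/3$ is the optimal constant, for every $k$, among graphs whose edge-connectivity is large compared with $\log n$ (Corollary~\ref{cor:clean}). Statement (i) improves on $2k$ only when $n$ is at most exponential in $k$, with a small constant in the exponent. We conjecture that this restriction is unnecessary, but we have not proved it.

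Our technique is to charge both sides of the inequality to the small cuts of $G$. An exponential moment bound shows that these cuts make $j$-edge-connectivity unlikely once $j$ exceeds two thirds of their size; this is the source of the constant $4/3$. On the other side, all small cuts can be balanced exactly at a much lower price in entropy. For (ii) this follows from theorems of Nash-Williams and Schrijver. For (i) the large cuts must be kept under control at the same time, and we use a variant of the Gram--Schmidt walk of Bansal, Dadush, Garg and Lovett~\cite{bdgl} that loses little entropy.

\paragraph{Conventions.}
Graphs are finite and loopless, have at least two vertices, and may have parallel edges; \eqref{eq:km} holds in this generality. Subgraphs are spanning. From now on \emph{$j$-connected} means $j$-edge-connected. The parameter $k$ is a positive integer, while $j$ may be real. We have not optimized the constants $24$ and $64$.

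\section{Preliminaries}

Throughout, $G=(V,E)$ is a connected graph with $n$ vertices and $m$ edges.

\subsection{Cuts and random subgraphs}

For $\emptyset\ne U\subsetneq V$, the \emph{cut} $\delta(U)$ is the set of edges with exactly one end in $U$, and $d(U)=|\delta(U)|$. We write $\lambda$ for the size of a smallest cut. A graph is $j$-connected if every cut has at least $j$ edges. An orientation is \emph{$k$-strong} if at least $k$ arcs leave every such set $U$. We put
\[ p_j=2^{-m}N_j(G),\qquad q_k=2^{-m}O_k(G). \]
These are the probabilities that a uniformly random subgraph $H$ is $j$-connected and that a uniformly random orientation is $k$-strong. Note that $p_j$ is non-increasing in $j$. We write $B_d$ for a binomial random variable with parameters $d$ and $1/2$.

\begin{theorem}[Karger and Stein~\cite{ks}]\label{thm:karger}
For every integer $i\ge1$, there are at most $n^{2i}$ cuts with at most $i\lambda$ edges. In particular, for $d\ge\lambda$ there are at most $n^{4d/\lambda}$ cuts with at most $d$ edges.
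\end{theorem}

\subsection{Fractional orientations}

Fix a reference orientation, and identify an orientation with the vector in $\{-1,1\}^E$ that is $1$ on the edges where the two agree. Define $\chi_U\in\R^E$ to be $1$ on the reference arcs leaving $U$, $-1$ on those entering $U$, and $0$ elsewhere. Then $\|\chi_U\|^2=d(U)$, and an orientation $x$ has $\frac12(d(U)+\ip{x}{\chi_U})$ arcs leaving $U$. Hence the $k$-strong orientations are the $\pm1$ vectors in the polytope
\[ P_k=\bigl\{x\in[-1,1]^E:\ |\ip{x}{\chi_U}|\le d(U)-2k\ \text{ for all }\emptyset\ne U\subsetneq V\bigr\}. \]

\begin{theorem}[Edmonds and Giles~\cite{eg}, Frank~\cite{frank}]\label{thm:round}
Every vertex of $P_k$ lies in $\{-1,1\}^E$. Consequently, for every $x\in P_k$ there is a $k$-strong orientation that agrees with $x$ on all coordinates where $|x_e|=1$.
\end{theorem}

This is the integrality of submodular flows. In the variables $y_e=(1-x_e)/2\in[0,1]$, the constraints read $y(\delta^+(U))-y(\delta^-(U))\le|\delta^+(U)|-k$, where $\delta^\pm$ refer to the reference orientation. The right-hand side is integral and crossing submodular.

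\subsection{Cells}

Given a real number $D$, let $F$ be the union of all cuts with at most $D$ edges. We call the components of $G-F$ the \emph{$D$-cells} of $G$. An edge lies in $F$ exactly when it joins two different cells. If $d(U)\le D$, then $U$ is a union of cells.

\begin{lemma}\label{lem:cover}
If $G$ has $c$ $D$-cells, then $F$ is the union of at most $c-1$ cuts with at most $D$ edges each. In particular, $|F|\le(c-1)D$.
\end{lemma}

\begin{proof}
Repeatedly choose such a cut that contains an edge not yet deleted, and delete its edges. Each step increases the number of components, which starts at $1$ and ends at $c$.
\end{proof}

\section{Subgraphs versus orientations}

We first bound $p_j$ in terms of the number of cells. We then treat two opposite cases: graphs in which every edge lies in a small cut, and graphs with no small cut. The general inequality comes last.

\subsection{The price of small cuts}

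\begin{lemma}\label{lem:price}
Suppose that $G$ has $c\ge2$ $D$-cells, and let $j=\frac23D+t$ with $t\ge0$. Then
\[ p_j\ \le\ \exp\Bigl(-\frac{27\,c\,t^2}{16D}\Bigr). \]
\end{lemma}

\begin{proof}
If $j>D$ then $p_j=0$. The case $j=D$ follows from the case $j<D$ by monotonicity, so assume $j<D$. Put $\beta=D-j/2\le\frac23D$ and $w=3t/(2\beta)$. Then
\[ D-j=\tfrac\beta2(1-w),\qquad \tfrac j2=\tfrac\beta2(1+w),\qquad 0\le w<1. \]
Cover $F$ by $r\le c-1$ cuts as in Lemma~\ref{lem:cover}. For $e\in F$, let $\ell_e\ge1$ be the number of these cuts that contain $e$, so that $\sum_{e\in F}\ell_e\le rD$. For the random subgraph $H$, consider
\[ Y=\prod_{e\in F\cap E(H)}(1+w)(1-w)^{-\ell_e}. \]
Since $(1-w)^{\ell_e}+(1+w)\le2$, we have
\[ \E Y=\prod_{e\in F}\frac{1+(1+w)(1-w)^{-\ell_e}}2\ \le\ \prod_{e\in F}(1-w)^{-\ell_e}\ \le\ (1-w)^{-rD}. \]
Suppose that $H$ is $j$-connected. Summing over the $r$ cuts gives $\sum_{e\in F\cap E(H)}\ell_e\ge rj$. Summing over the cuts around the $c$ cells gives $|F\cap E(H)|\ge cj/2$. Hence $Y\ge(1+w)^{cj/2}(1-w)^{-rj}$. By Markov's inequality, and since $r\le c$,
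\[ p_j\le(1-w)^{-r(D-j)}(1+w)^{-cj/2}\le\bigl[(1-w)^{D-j}(1+w)^{j/2}\bigr]^{-c}. \]
The logarithm of the bracket is
\[ \frac\beta2\bigl[(1-w)\ln(1-w)+(1+w)\ln(1+w)\bigr]\ \ge\ \frac{\beta w^2}2=\frac{9t^2}{8\beta}\ \ge\ \frac{27t^2}{16D}.\qedhere \]
\end{proof}

\subsection{Minimally connected graphs}

A $2k$-connected graph is \emph{minimally} $2k$-connected if deleting any edge destroys this property. Equivalently, every edge lies in a cut of size $2k$.

\begin{theorem}\label{thm:minimal}
Let $G$ be $2k$-connected, and suppose that every edge lies in a cut with at most $D$ edges. Then
\[ N_j(G)\le O_k(G)\qquad\text{for all }\ j\ge\tfrac23D+\sqrt{\tfrac8{27}D\ln(5D)}. \]
In particular, if $G$ is minimally $2k$-connected, this holds for all $j\ge\frac43k+\sqrt{\frac{16}{27}k\ln(10k)}$.
\end{theorem}

The proof needs two classical results.

\begin{theorem}[Nash-Williams~\cite{nw}]\label{thm:pairing}
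If $G$ is $2k$-connected, then its odd-degree vertices can be paired by a matching $M$ of new edges so that every Eulerian orientation of $G+M$ restricts to a $k$-strong orientation of $G$.
\end{theorem}

\begin{theorem}[Schrijver~\cite{schrijver}; see also~{\cite[Theorem 1.1]{bc}}]\label{thm:schrijver}
A graph with even degrees $2a_1,\dots,2a_n$ has at least $\prod_i2^{-a_i}\binom{2a_i}{a_i}$ Eulerian orientations.
\end{theorem}

Parallel edges are allowed here, since subdividing an edge changes neither the count nor the bound.

\begin{proof}[Proof of Theorem~\ref{thm:minimal}]
The $D$-cells are single vertices. So Lemma~\ref{lem:price} gives $p_j\le(5D)^{-n/2}$ for the stated $j$, and Lemma~\ref{lem:cover} gives $m\le nD$.

Take $M$ as in Theorem~\ref{thm:pairing}, and let $2a_1,\dots,2a_n$ be the degrees of $G+M$. Then $m\le\sum_ia_i\le n(D+\frac12)$. An Eulerian orientation of $G+M$ is determined by its restriction to $G$, because $M$ is a matching. We apply Theorem~\ref{thm:schrijver}, the bound $4^{-a}\binom{2a}a\ge(4a)^{-1/2}$, and the AM--GM inequality:
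\[ q_k\ \ge\ \prod_i4^{-a_i}\binom{2a_i}{a_i}\ \ge\ \prod_i(4a_i)^{-1/2}\ \ge\ (4D+2)^{-n/2}\ \ge\ (5D)^{-n/2}. \]
The last step uses $D\ge2k\ge2$.
\end{proof}

\subsection{Highly connected graphs}

When all cuts are large, the gap in~\eqref{eq:km} shrinks to one.

\begin{theorem}\label{thm:high}
If $\lambda\ge64(k+\ln n)$, then $N_{k+1}(G)<O_k(G)\le N_k(G)$.
\end{theorem}

Here $k+1$ cannot be lowered to $k$, as $O_k(G)<N_k(G)$ for every $2k$-connected graph~\cite{km}. The proof follows Karger's approach to network reliability~\cite{karger}, in which failure is dominated by the nearly minimum cuts. Put $f(d)=\Pr[B_d<k]$. A cut can be deficient in either of two directions, so
\begin{equation}\label{eq:union}
1-q_k\ \le\ 2\sum_{\text{cuts }C}f(|C|).
\end{equation}

\begin{lemma}\label{lem:tail}
If $\lambda-2k\ge2\log_2n+1$, then for every integer $i\ge1$,
\[ \sum_{\text{cuts }C:\ |C|\ge i\lambda}f(|C|)\ \le\ 2n^{2i+2}\,2^{-(i-1)(\lambda-2k)}f(\lambda). \]
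\end{lemma}

\begin{proof}
For $d\ge\lambda$ and $0\le a<k$,
\[ \frac{\Pr[B_d=a]}{\Pr[B_{d+1}=a]}=\frac{2(d+1-a)}{d+1}\ \ge\ 1+\frac{\lambda-2k}\lambda\ \ge\ 2^{(\lambda-2k)/\lambda}. \]
Hence $f(d)\le2^{-(h-1)(\lambda-2k)}f(\lambda)$ whenever $d\ge h\lambda$ and $h\ge1$. By Theorem~\ref{thm:karger}, at most $n^{2h+2}$ cuts have size in $[h\lambda,(h+1)\lambda)$. Summing over $h\ge i$ gives a geometric series with ratio $n^22^{-(\lambda-2k)}\le\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
The upper bound is part of~\eqref{eq:km}. Let $C_1,C_2,\dots$ be the cuts with fewer than $2\lambda$ edges, in non-decreasing order of size. There are at most $n^4$ of them. Put $\Sigma=\sum_if(|C_i|)\ge f(\lambda)>0$. By Lemma~\ref{lem:tail} with $i=2$, the remaining cuts contribute at most $f(\lambda)$ to the sum in~\eqref{eq:union}. Thus $1-q_k\le4\Sigma$.

Let $A_i$ be the event that $H$ contains at most $k$ edges of $C_i$. For $i<l$ the symmetric difference $C_i\triangle C_l$ is a cut and $|C_l|\ge|C_i|$, so $|C_l\setminus C_i|\ge\lambda/2\ge4k$. The edges of $C_l\setminus C_i$ are independent of $A_i$, and Hoeffding's inequality gives
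\[ \Pr[A_l\mid A_i]\le e^{-\lambda/16}\le\frac1{2n^4}. \]
By Bonferroni's inequality, $1-p_{k+1}\ge\frac12\sum_i\Pr[A_i]$. For $d\ge\lambda$ and $a<k$ we have $\binom d{a+1}\ge63\binom da$, so $\Pr[A_i]\ge63f(|C_i|)$. Therefore $1-p_{k+1}\ge31\Sigma>1-q_k$.
\end{proof}

\subsection{General inequality}

We now come to the main result.

\begin{theorem}\label{thm:main}
Let $G$ be a $2k$-connected graph on $n$ vertices. Then
\[ N_j(G)\le O_k(G)\qquad\text{for all }\ j\ge\tfrac43k+24\sqrt{k\ln(kn)}. \]
\end{theorem}

We need many fractional orientations that are exactly balanced on the small cuts and behave like a random orientation on the others. The next lemma supplies them.

The idea of rounding coordinates while preserving linear equations goes back to Beck and Fiala~\cite{beckfiala}. The step directions below, and the use of their orthogonality to get subgaussian tails, come from the Gram--Schmidt walk~\cite{bdgl,hssz}. We choose the pivots and freeze coordinates so as to obtain the counting statement (c) as well.

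\begin{lemma}\label{lem:walk}
Let $r\ge1$ be an integer, let $D\ge2$, and let $F\subseteq E$ satisfy $|F|\le rD$. Let $W\subseteq\R^E$ be the solution space of $r$ homogeneous linear equations that involve only coordinates in $F$. Then there is a random vector $X$, taking finitely many values in $W\cap[-1,1]^E$, such that:
\begin{enumerate}[(a)]
\item $\Pr\bigl[|\ip Xv|\ge y\bigr]\le2\exp\bigl(-y^2/(3\|v\|^2)\bigr)$ for all $v\ne0$ and $y>0$;
\item any two distinct values of $X$ have a coordinate in which one is $1$ and the other is $-1$;
\item every set of values of total probability at least $\frac12$ has at least $2^mD^{-70r}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The walk.} Start at $x=0$. Each step has a \emph{pivot} $e$ and a \emph{direction} $u\in W$ with $u_e=1$, both determined by the previous steps. The step draws $\sigma\in\{-1,1\}$ with mean $x_e$ and replaces $x$ by $x+(\sigma-x_e)u$. This sets $x_e=\sigma$.

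First use each $e\notin F$ as a pivot, with the unit vector $\mathbf 1_e$ as direction. Then put $A=F$. We maintain the invariant that $|x_g|\le\frac14$ for all $g\in A$. While $|A|>10r$, do the following.

Let $\Pi$ be the orthogonal projection onto the space of vectors in $W$ supported on $A$. Its trace is at least $|A|-r$, so some $e\in A$ has $\Pi_{ee}\ge1-r/|A|$. Take the first such $e$ as pivot, with direction $u=\Pi\mathbf 1_e/\Pi_{ee}$. Then $u_e=1$ and $\|u\|^2=1/\Pi_{ee}$, so
\begin{equation}\label{eq:energy}
\sum_{g\ne e}u_g^2\ \le\ \frac r{|A|-r}\ \le\ \frac19 .
\end{equation}
After the step, remove $e$ from $A$. Also remove every other $g\in A$ with $|x_g|>\frac14$, and call it \emph{frozen}. By~\eqref{eq:energy}, a frozen coordinate has absolute value at most $\frac14+\frac54\cdot\frac13<1$. Coordinates outside $A$ never change again. Let $X$ be the final vector. Clearly $X\in W\cap[-1,1]^E$.

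\emph{Proof of (a).} In every run the directions are pairwise orthogonal. This is clear when one of the two pivots lies outside $F$. Otherwise, let $u=\Pi\mathbf 1_e/\Pi_{ee}$ be a direction and $u'$ a later one. Then $\Pi u'=u'$ and $u'_e=0$, so $\ip u{u'}=u'_e/\Pi_{ee}=0$.

All directions have $\|u\|^2\le10/9$. By Bessel's inequality, every run therefore satisfies $\sum_{\rm steps}\ip uv^2\le\frac{10}9\|v\|^2$. By Hoeffding's lemma, for every real $\theta$ the process
\[ \exp\Bigl(\theta\ip xv-\tfrac12\theta^2\sum_{\text{steps so far}}\ip uv^2\Bigr) \]
is a supermartingale. Hence $\E e^{\theta\ip Xv}\le\exp(\frac59\theta^2\|v\|^2)$. Markov's inequality bounds the probability in (a) by $2\exp(-9y^2/(20\|v\|^2))$, which suffices.

\emph{Proof of (b).} Two different runs first differ at a step with the same pivot and opposite signs $\sigma$. That coordinate does not change afterwards. In particular, runs correspond bijectively to values of $X$.

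\emph{Proof of (c).} For $g\in F$, let $\xi_g$ be the value of $x_g$ just before the step with pivot $g$ if there is such a step, and let $\xi_g=X_g$ otherwise. Put $Q=\sum_{g\in F}\xi_g^2$.

The number $\xi_g$ is the sum of the martingale differences $(\sigma-x_e)u_g$ over the steps with pivot $e\ne g$. Each has conditional variance at most $u_g^2$. Since $|A|$ decreases at every step with pivot in $F$, \eqref{eq:energy} yields
\[ \E Q\ \le\sum_{10r<a\le rD}\frac r{a-r}\ \le\ r\ln D. \]
Let $T$ be the set of pivots in $F$, and put $M=\sum_{e\in T}(X_e-\xi_e)\xi_e$. This is also a sum of martingale differences, so $\E M^2\le\E Q$ and $\E|M|\le1+\E Q$.

A run has probability
\[ \pi=2^{-m+|F\setminus T|}\prod_{e\in T}(1+X_e\xi_e). \]
At most $10r$ coordinates remain in $A$ at the end, and every frozen coordinate has $16\xi_g^2>1$. Therefore
\[ \ln(2^m\pi)\ \le\ M+\sum_{e\in T}\xi_e^2+\Bigl(10r+16\sum_{g\text{ frozen}}\xi_g^2\Bigr)\ln2\ \le\ |M|+12Q+7r. \]
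Now $\E(|M|+12Q)\le13r\ln D+1$. By Markov's inequality, with probability at least $\frac34$,
\[ \ln(2^m\pi)\ \le\ 52r\ln D+4+7r\ \le\ 68r\ln D. \]
A set as in (c) thus carries mass at least $\frac14$ on values of probability at most $2^{-m}D^{68r}$ each. So it has at least $\frac142^mD^{-68r}\ge2^mD^{-70r}$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put
\[ L=\ln(kn),\qquad s=12\sqrt{kL},\qquad D=2k+s. \]
It is enough to treat $j=\frac43k+2s$. If $j\ge2k$, the claim follows from~\eqref{eq:km}. So assume $s<k/3$. Then $k>1296L$, $s>432L$ and $D<3k$. Let $c$ be the number of $D$-cells.

\medskip\noindent\emph{Case 1: $c\ge2$.} We have $j=\frac23D+\frac43s$, so Lemma~\ref{lem:price} gives
\begin{equation}\label{eq:upper}
p_j\ \le\ \exp(-3cs^2/D)\ \le\ \exp(-144\,cL).
\end{equation}
Let $W$ be defined by the equations $\ip x{\chi_K}=0$, one for each cell $K$. They involve only coordinates in $F$, and they sum to zero, so $r=c-1$ of them suffice. By Lemma~\ref{lem:cover}, $|F|\le rD$. Let $X$ be the random vector of Lemma~\ref{lem:walk}. We claim that $X\in P_k$ with probability at least $\frac12$.

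If $d(U)\le D$, then $\chi_U$ is the sum of the vectors $\chi_K$ over the cells $K\subseteq U$. Hence $\ip X{\chi_U}=0$, and the constraint for $U$ holds because $d(U)\ge2k$.

If $d=d(U)>D$, then $d-2k\ge ds/D\ge ds/(3k)$. By Lemma~\ref{lem:walk}(a), the constraint for $U$ fails with probability at most
\[ 2\exp\Bigl(-\frac{ds^2}{27k^2}\Bigr)\ \le\ 2(kn)^{-5d/k}. \]
The sets $U$ and $V\setminus U$ give the same constraint, and by Theorem~\ref{thm:karger} there are at most $n^{2d/k}$ cuts of size $d$. Thus
\[ \Pr[X\notin P_k]\ \le\ 2\sum_{d>2k}(kn)^{-3d/k}\ \le\ 2k\sum_{i\ge2}(kn)^{-3i}\ \le\ \frac12, \]
as claimed.

By Lemma~\ref{lem:walk}(c), at least $2^mD^{-70r}$ values of $X$ lie in $P_k$. Round each of them to a $k$-strong orientation using Theorem~\ref{thm:round}. By Lemma~\ref{lem:walk}(b), these orientations are distinct. Since $D<3k\le(kn)^2$, we obtain
\[ q_k\ \ge\ D^{-70r}\ \ge\ \exp(-140\,cL). \]
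Together with~\eqref{eq:upper}, this gives $p_j\le q_k$.

\medskip\noindent\emph{Case 2: $c=1$.} Now $\lambda>2k+s$. By~\eqref{eq:union} and Lemma~\ref{lem:tail} with $i=1$,
\[ 1-q_k\le4n^4f(\lambda). \]
Let $h=\lfloor s/4\rfloor$, so that $s/5\le h\le k/12$. For $0\le a<k+h$,
\[ \frac{\Pr[B_\lambda=a+1]}{\Pr[B_\lambda=a]}=\frac{\lambda-a}{a+1}\ \ge\ \frac{k+3h}{k+h}\ \ge\ \exp\Bigl(\frac{2h}{k+3h}\Bigr)\ \ge\ e^{h/k}. \]
Apply this $h$ times to each term of $f(\lambda)$. Since $k+h\le j$, looking at a single minimum cut gives
\[ 1-p_j\ \ge\ \Pr[B_\lambda<k+h]\ \ge\ e^{h^2/k}f(\lambda)\ \ge\ (kn)^5f(\lambda)\ \ge\ 4n^4f(\lambda). \]
Again $p_j\le q_k$.
\end{proof}

Combining this with Theorem~\ref{thm:high} gives a statement that covers every $k$.

\begin{corollary}\label{cor:clean}
For every $\varepsilon>0$ there is a constant $C$ such that, for all $k\ge1$, every graph with $\lambda\ge\max\{2k,\,C\ln n\}$ satisfies
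\[ N_{(4/3+\varepsilon)k}(G)\ \le\ O_k(G). \]
\end{corollary}

\begin{proof}
If $k\ge(24/\varepsilon)^2\ln(kn)$, use Theorem~\ref{thm:main}. Otherwise $k\le C'\ln n$ for a constant $C'$ depending only on $\varepsilon$. Taking $C=64(C'+1)$, Theorem~\ref{thm:high} applies, and $N_{(4/3+\varepsilon)k}(G)\le N_{k+1}(G)$ because cut sizes are integers.
\end{proof}

\section{Extremal examples}

All our examples come from one family. For $1\le a\le b$, let $Z(a,b,r)$ have vertices $v_0,\dots,v_r$. Join $v_{i-1}$ and $v_i$ by a \emph{short bundle} of $b$ parallel edges, for $i=1,\dots,r$. Join $v_0$ and $v_r$ by a \emph{long bundle} of $a$ parallel edges. Every cut contains at least two bundles, and the edge-connectivity is $a+b$.

Let $j\ge2$ be an integer and take $a=\lfloor j/2\rfloor$. A subgraph that keeps the whole long bundle, and at least $\lceil j/2\rceil$ edges of each short bundle, is $j$-connected. Hence
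\begin{equation}\label{eq:example}
p_j\ \ge\ 2^{-a}\Pr\bigl[B_b\ge\lceil j/2\rceil\bigr]^r .
\end{equation}

\subsection{Tight cuts}

\begin{theorem}\label{thm:sharp}
Fix $0<\gamma<16/27$, let $k$ be sufficiently large, and put $j=\bigl\lceil\frac43k+\sqrt{\gamma k\ln k}\,\bigr\rceil$. Then $N_j(G)>O_k(G)$ holds for
\begin{enumerate}[(i)]
\item a minimally $2k$-connected graph $G$ on $k+1$ vertices, and
\item a $2k$-connected simple graph $G$ on $100k(k+1)$ vertices.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Take $G=Z(a,b,k)$ with $a=\lfloor j/2\rfloor$ and $b=2k-a\ge k$. The long bundle together with any short bundle is a cut of size $2k$, so $G$ is minimally $2k$-connected.

A $k$-strong orientation has exactly $k$ arcs in each direction across each of these cuts. Once the long bundle is oriented, the number of arcs from $v_{i-1}$ to $v_i$ is therefore prescribed for every $i$. Thus
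\[ q_k\ \le\ \bigl(\max_i\Pr[B_b=i]\bigr)^k\ \le\ b^{-k/2}\ \le\ k^{-k/2}. \]
On the other hand, $b=(\frac43+o(1))k$, and
\[ y:=\lceil j/2\rceil-b/2=\tfrac34j-k+O(1)=\tfrac34\sqrt{\gamma k\ln k}+O(1). \]
The standard moderate deviation estimate for the binomial distribution gives
\[ \Pr[B_b\ge b/2+y]=\exp\bigl(-(2+o(1))y^2/b\bigr)=k^{-27\gamma/32+o(1)}. \]
By~\eqref{eq:example}, $p_j/q_k\ge2^{-k}k^{(1/2-27\gamma/32-o(1))k}$. This tends to infinity, since $27\gamma/32<1/2$.

(ii) Replace each vertex of the graph in (i) by a clique of order $z=100k$, and attach the old edges at distinct vertices of these cliques. The new graph is simple and $2k$-connected. Each of its $k$-strong orientations restricts to a $k$-strong orientation of the old graph, so $q_k$ does not increase.

A subgraph of the new graph is $j$-connected if its old edges form a $j$-connected subgraph of the old graph and it is $j$-connected inside every clique. By Theorem~\ref{thm:karger} and Hoeffding's inequality, a given clique fails this condition with probability at most
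\[ \sum_{d\ge z-1}z^{4d/(z-1)}e^{-d/8}=o(1/k). \]
Hence $p_j$ is multiplied by at least $1-o(1)$, and $p_j/q_k$ still tends to infinity.
\end{proof}

So both terms in Theorem~\ref{thm:minimal} are asymptotically optimal for minimally $2k$-connected graphs. The constant $4/3$ is optimal in Theorem~\ref{thm:main} and Corollary~\ref{cor:clean}, even for simple graphs. The second term in Theorem~\ref{thm:main} has the right order for graphs with $O(k^2)$ vertices, and hence for any larger polynomial bound on $n$.

\subsection{Discussion}

The constant $4/3$ can be read off from the example. A subgraph pays a single price $2^{-a}$ for the long bundle, and then gains about $j/2$ edges in each of $r$ cuts. An orientation must divide the long bundle between two directions, and in one of them it gains only about $j/4$. If each short bundle contributes about $j/2$, the subgraph reaches $j$ while the orientation reaches $3j/4$.

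This obstruction does not depend on having cuts of size exactly $2k$. It also shows that the condition in Theorem~\ref{thm:high} must involve $n$.

\begin{proposition}\label{prop:high}
Let $j$ be an integer with $2\le j\le\frac43k-2$. Then there are graphs of arbitrarily large edge-connectivity with $N_j(G)>O_k(G)$.
\end{proposition}

\begin{proof}
Take $Z(a,b,r)$ with $a=\lfloor j/2\rfloor$ and any $b\ge2k$. In every orientation, at most $\lfloor a/2\rfloor$ edges of the long bundle point in one of the two directions, say from $v_0$ to $v_r$. If the orientation is $k$-strong, then at least $k-\lfloor a/2\rfloor$ arcs go from $v_{i-1}$ to $v_i$ for every $i$. Conditioning on the orientation of the long bundle gives
\[ q_k\le\Pr\bigl[B_b\ge k-\lfloor a/2\rfloor\bigr]^r. \]
Now $\lceil j/2\rceil+\lfloor a/2\rfloor\le(3j+1)/4<k$. So the base of this power is strictly smaller than the base in~\eqref{eq:example}, and $p_j>q_k$ for large $r$.
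\end{proof}

\section{Conclusion and further work}

We have shown that the factor $2$ in the Kozma--Moran inequality can be replaced by $4/3+o(1)$, and by nothing smaller, in two settings: for $2k$-connected graphs whose edge-connectivity is large compared with $\log n$, and for minimally $2k$-connected graphs of any order.

We have not settled the question for all graphs. If $n$ is at least exponential in $k$, and neither Theorem~\ref{thm:minimal} nor Theorem~\ref{thm:high} gives a better value, then $2k$ remains the best bound we know. We expect the following to be true.

\begin{conjecture}
There is a constant $C$ such that every $2k$-connected graph satisfies $N_j(G)\le O_k(G)$ for all $j\ge\frac43k+C\sqrt{k\ln(2k)}$.
\end{conjecture}

By Theorem~\ref{thm:sharp}, this would be optimal up to the value of $C$. The dependence on $n$ enters our proof only through union bounds over the cuts with more than $D$ edges. In a very large graph, a random orientation is typically deficient on many of these cuts, and the deficient cuts can share edges, as they do in Proposition~\ref{prop:high}. A proof of the conjecture would have to compare such clusters of cuts in the two models.

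\end{document}
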